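\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\numberwithin{equation}{section}
\newcommand{\e}{\text{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Length-resolved Operator Growth\\ in Disordered Spin Chains without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Ising chain with strictly positive random couplings and fields, Cao~\cite{Cao} proved that the commutator $[H,\sigma^z_0]^{(k)}$ grows almost factorially, and Sirker~\cite{Sirker} found a length of order $k/\ln k$ that carries a weight of at least $(ck/\ln k)^k$. Both proofs need a gauge in which all commutator paths are positive. We remove this requirement and determine the constant and the length profile. For random Ising chains with couplings of arbitrary sign, and for random-field XXZ and Heisenberg chains, in both cases with arbitrarily weak bond disorder, we prove that almost surely $\|[H,\sigma^z_0]^{(k)}\|_2^{1/k}\sim\Delta k/(\e r\ln k)$. Here $\Delta$ is the many-body bandwidth per site, $r=2$ for the Ising chain, and $r=1$ for the XXZ chain. The weight concentrates at length $k/(r\ln k)$. Its large deviations follow one explicit rate function at every disorder strength, with a singularity at half the typical length. For uniform exchange we prove almost factorial growth of the disorder-averaged weight.
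\end{abstract}

\maketitle

\section{Introduction}
In a chain with short-range interactions, the $k$-fold commutator of the Hamiltonian with a local operator has norm at most $(Ck/\ln k)^k$ \cite{Araki,Bouch,Parker,AD}. The operator growth hypothesis states that generic systems reach this rate \cite{Parker}. Lower bounds are much harder to obtain, because the commutator is a sum of almost factorially many paths which can cancel. Disordered chains are of particular interest here, since their operator growth has been used to argue about the stability of many-body localization (MBL) \cite{WGS,Sirker}.

Cao \cite{Cao} found a gauge in which no cancellations occur for the Ising chain with sign-definite couplings. He obtained lower and upper bounds of order $(k/\ln k)^k$ with different constants. Weisse, Gerstner, and Sirker \cite{WGS} derived length-resolved upper bounds and gave symbolic evidence for the same growth in the random-field Heisenberg chain. Sirker \cite{Sirker} then used Cao's gauge to prove a lower bound $(ck/\ln k)^k$ at one length of order $k/\ln k$. His work leaves three questions open. The gauge does not cover fields of indefinite sign or the XXZ chain. The constant $c$ is not determined. Finally, the weight at other lengths is unknown, including that of paths which grow and then return.

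We answer these questions for chains with independent random couplings. Our main result, Theorem 1, is an almost sure asymptotic formula for the norm and its distribution over lengths. The formula has a simple reading. Extending a string by one site takes $r$ commutators, so reaching length $\ell$ costs an amplitude $\ell^{-r\ell}$. The string can then oscillate with frequencies up to $\Delta\ell$. The product $(\Delta\ell)^k\ell^{-r\ell}$ is largest at $\ell\sim k/(r\ln k)$.

The main task is to show that the highest frequencies survive all cancellations. We treat a sparse set of bonds as complex variables. When these bonds vanish, the relevant amplitude factorizes. At their actual values it can be much smaller only if these values lie close to a zero. For $m$ independent bonds, typical values stay at a distance of about $m^{-1/2}$ from the zeros, and the exponent $1/2$ is small enough to close an induction over scales. The use of Cartan-type estimates inside a multiscale analysis is borrowed from the theory of Anderson localization \cite{FS,Bourgain}.

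In Sec.~\ref{Model} we define the models. In Sec.~\ref{Bounds} we state Theorem 1, prove the upper bounds, and reduce the rest to a lower bound for the total norm. Sec.~\ref{Tools} collects the tools for this lower bound, Sec.~\ref{Multi} contains the induction over scales, and Sec.~\ref{Lower} completes the proof. Uniform exchange is treated in Sec.~\ref{Uniform}, and Sec.~\ref{Concl} lists what remains open.

\section{Definitions and models}
\label{Model}
\subsection{Commutators and length-resolved weights}
We use the inner product $(O|O')=\mathrm{Tr}(O^\dagger O')/\mathrm{Tr}\,1$ and its norm $\|\cdot\|_2$. A norm without subscript is an operator norm. The support of a Pauli string is the smallest interval containing its non-identity factors, and $O_\ell$ is the part of $O$ made of strings whose support has $\ell$ sites. With $\cL=[H,\cdot\,]$ and $A=\sigma^z_0$, the fraction of the weight at length $\ell$ is
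\begin{equation}
P_k(\ell)=\|(\cL^kA)_\ell\|_2^2\,/\,\|\cL^kA\|_2^2 .
\end{equation}
Only sites in $[-k,k]$ enter $\cL^kA$, so we can always work in a finite chain. Since $\cL$ is Hermitian, Jensen's inequality shows that $\|\cL^kA\|_2^{1/k}$ is nondecreasing in $k$. Eigenoperators of $\cL$ are always normalized, and their eigenvalues are called frequencies.

\subsection{The Ising and XXZ chains}
We consider
\begin{align}
H&=\sum_j\left[J_j\sigma^z_j\sigma^z_{j+1}+h^x_j\sigma^x_j+h^z_j\sigma^z_j\right],\label{Ising}\\
H&=\sum_j\big[J_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\gamma\sigma^z_j\sigma^z_{j+1})+h^z_j\sigma^z_j\big].\label{XXZ}
\end{align}
For the Ising chain \eqref{Ising} we set $r=2$ and $\gamma=1$. For the XXZ chain \eqref{XXZ} we set $r=1$ and assume $\gamma\ne0$. The couplings $J_j,h^x_j,h^z_j$ form independent families of bounded i.i.d.\ real random variables. We assume one of two conditions.

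(R) The law of $h^z_j$ has a density. The law of $J_j$ dominates a positive multiple of Lebesgue measure on some interval. Moreover, $\E\ln^2|J_j|<\infty$ and, for the Ising chain, $\E\ln^2|h^x_j|<\infty$.

(P) The model is the Ising chain, and all couplings lie in a compact subset of $(0,\infty)$.

Condition (P) is the positive setting of Refs.~\cite{Cao,Sirker}. Condition (R) allows all signs and all box distributions, however narrow. Constants $c,C>0$ depend only on the distributions and on $\gamma$, unless stated otherwise, and may change from line to line.

\subsection{Bandwidth per site}
In the XXZ chain we call an operator neutral if it commutes with $\sum_j\sigma^z_j$. In the Ising chain every operator counts as neutral. For an interval $B$ of $|B|$ sites, let $H_B$ contain the terms inside $B$, and let $\Delta_B$ be the norm of $\cL_B=[H_B,\cdot\,]$ on neutral operators. Thus $\Delta_B$ is the width of the spectrum of $H_B$, taken in the widest magnetization sector in the XXZ case.

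For adjacent intervals, tensor products of eigenoperators give $\Delta_{B\cup B'}\ge\Delta_B+\Delta_{B'}-C$. By Fekete's lemma the limit
\begin{equation}
\Delta=\lim_{L\to\infty}\E\,\Delta_{[1,L]}/L
\end{equation}
exists. Testing $\cL_B$ on $|s\rangle\langle-s|$, with $s$ a spin configuration, gives $\Delta\ge2\E|h^z_0|>0$ for the Ising chain and $\Delta\ge\E|h^z_0-h^z_1|>0$ for the XXZ chain.

A single coupling changes $\Delta_B$ by at most $C$. By the bounded-difference inequality \cite{McDiarmid}, $|\Delta_B-\E\Delta_B|>\epsilon|B|$ has probability at most $2\e^{-c\epsilon^2|B|}$. The Borel--Cantelli lemma then shows that almost surely $\Delta_{[1,L]}/L\to\Delta$ and, as $k\to\infty$,
\begin{equation}
\Delta_B\le(\Delta+o(1))|B|+C\ln^2k\quad\text{for all }B\subset[-k^2,k^2].
\label{width}
\end{equation}

\section{Bounds on operator growth}
\label{Bounds}
We define $\Lambda_k=\Delta k/(r\ln k)$ and the rate function
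\begin{equation}
I(u)=\begin{cases}\ln2-u,&0\le u\le1/2,\\ u-1-\ln u,&u\ge1/2.\end{cases}
\end{equation}

{\bf Theorem 1:} Under (R) or (P), the following holds almost surely as $k\to\infty$.

(a) The total norm is
\begin{equation}
\|\cL^kA\|_2=\left(\frac{\Delta k}{\e\,r\ln k}\right)^k\e^{o(k)} .
\label{total}
\end{equation}

(b) Uniformly in $\ell$, with $u=r\ell\ln k/k$,
\begin{equation}
P_k(\ell)\le\exp\{-2k[I(u)-o(1)(1+u)]\}.
\end{equation}

(c) This bound is sharp. For every $u>0$ there are sequences $k'\sim k$ and $\ell\sim uk/(r\ln k)$ with $P_{k'}(\ell)=\e^{-2kI(u)+o(k)}$. For $u\ge1/2$ one can take $k'=k$.

Since $I$ vanishes only at $u=1$, we obtain at once:

{\bf Corollary:} For every $\epsilon>0$, all but an exponentially small fraction of the weight lies at lengths between $(1-\epsilon)k/(r\ln k)$ and $(1+\epsilon)k/(r\ln k)$. At some length $\ell_k\sim k/(r\ln k)$, the norm $\|(\cL^kA)_{\ell_k}\|_2$ is given by Eq.~\eqref{total}.

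\subsection{Length-resolved upper bound}
We assign a level $d$ to each string of length $\ell$. In the XXZ chain, $d=\ell-1$. In the Ising chain, $d=2\ell-3+e$ for $\ell\ge2$, where $e$ counts the end sites carrying $\sigma^x$ or $\sigma^y$. A single $\sigma^z$ has level $0$, and a single $\sigma^{x,y}$ has level $1$. In both models $d=r\ell+O(1)$.

A commutator with one term of $H$ changes the level by at most one. If it preserves the level, it also preserves the support. Only a bounded number of terms can change the level of a given string. Hence $\cL$ is block tridiagonal in $d$, with off-diagonal blocks of norm at most $C$. Each diagonal block is a direct sum of compressions of operators $\cL_B$ with $|B|\le d/r+C$.

We measure levels in units of $k/\ln k$ and write $v_j(u)$ for the component of $\cL^jA$ at level $u$. Let
\begin{equation}
\Phi_\theta(u)=u+\sup_{y\ge u}(\theta\ln y-2y).
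\end{equation}
This function is concave in $u$ and equals $\theta\ln u-u$ for $u\ge\theta/2$. Also $\Phi_1=-1-I$.

{\bf Lemma 1:} Assume Eq.~\eqref{width}, and let $j=\theta k$ with $\theta$ bounded. Consider the part of $\cL^j$ formed by paths that start at level $u_1$, end at level $u_2$, and have highest level $y$. On neutral operators in $[-k^2,k^2]$ its norm is at most
\begin{equation}
\Lambda_k^j\,\e^{k[\theta\ln(y+1/\ln k)-2y+u_1+u_2+o(1)(1+y)]}.
\label{paths}
\end{equation}
Consequently,
\begin{equation}
\|v_j(u)\|_2\le\Lambda_k^j\,\e^{k[\Phi_\theta(u)+o(1)(1+u)]}.
\label{upper}
\end{equation}

{\bf Proof:} Mark the first arrival at each level from above $u_1$ up to $y$, and the last departure from each level from $y$ down to above $u_2$. These are $q=(2y-u_1-u_2)k/\ln k$ steps, each of norm at most $C$. By Eq.~\eqref{width}, each unmarked step contributes at most $a=(1+o(1))\Lambda_k(y+1/\ln k)$. The norm is therefore at most $\binom jqC^qa^{j-q}$. We have $\ln[\binom jqC^q]\le q\ln(Cj/q)=o(k)(1+y)$ and $\ln a\ge(1-o(1))\ln k$. This gives Eq.~\eqref{paths}. Setting $u_1=0$ and summing over the $O(k)$ values of $y$ gives Eq.~\eqref{upper}. \hfill$\square$

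The maximum of $\Phi_1$ is $-1$, so the upper bound in (a) follows.

\subsection{From the total norm to the profile}
{\bf Proof of (b) and (c), given (a):} Part (b) is Eq.~\eqref{upper} divided by Eq.~\eqref{total}. For (c), note that (a) determines the moments of even order $K\sim\theta k$,
\begin{equation}
\mu_K=(A|\cL^KA)=\Lambda_k^K\,\e^{k[\theta\ln(\theta/2)-\theta+o(1)]}.
\label{mu}
\end{equation}

Let first $u>1/2$ and $K=2\lfloor uk\rfloor$. We write $\mu_K=\sum_{u'}(v_k(u')|v_{K-k}(u'))$ and bound each term by Eq.~\eqref{upper}. The exponent $\Phi_1(u')+\Phi_{2u-1}(u')$ is concave and equals $2u\ln u'-2u'$ near $u'=u$. Its unique maximum is at $u$, and the maximal value is the exponent in Eq.~\eqref{mu}. Hence the largest term has $u'\to u$, and both of its factors attain their upper bounds up to $\e^{o(k)}$. This proves (c) with $k'=k$. The case $u=1/2$ follows by a diagonal argument.

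Now let $0<u<1/2$ and $K=2\lfloor k/2\rfloor$. By Eq.~\eqref{paths}, paths that stay below level $u$ give an exponentially small fraction of $\mu_K$. We split every other path at its last visit to level $u$, which occurs $j=\theta k$ steps before the end. The final piece has norm at most $\Lambda_k^j\e^{k[\theta\ln u-u+o(1)]}$. For some $j$ we therefore have
\begin{equation}
\|v_{K-j}(u)\|_2\ge\Lambda_k^{K-j}\e^{k[u-1-\ln2-\theta\ln u-o(1)]}.
\label{return}
\end{equation}
Comparison with Eq.~\eqref{upper} yields a $y\ge u$ with
\[
(\ln y-2y)-\theta\ln(y/u)\ge-1-\ln2-o(1).
\]
The first bracket reaches $-1-\ln2$ only at $y=1/2$. Thus $y\to1/2$ and $\theta\to0$, and Eq.~\eqref{return} proves (c) with $k'=K-j$. \hfill$\square$

It remains to prove the lower bound in (a).

\subsection{Positive couplings}
Under (P), one can attach phases to the Pauli strings so that every term of $H$ gives nonnegative matrix elements of $\cL$ \cite{Cao}. We cut $[0,\ell-1]$ into intervals $B$ of a fixed length $n$. The terms of $H_B$ generate $\mathfrak{su}(2^n)$, so the matrix $\cL_B$ is irreducible on the non-identity strings. Its Perron--Frobenius eigenoperator $\chi_B$ has frequency $\Delta_B$. By compactness, all its coefficients are at least some $c_n>0$.

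We keep only paths that grow to $\sigma^x_0\cdots\sigma^x_{\ell-2}\sigma^y_{\ell-1}$ in $2\ell-1$ steps and afterwards use terms inside the intervals. Projecting on $\bigotimes_B\chi_B$ gives
\[
\|\cL^kA\|_2\ge(cc_n)^\ell\Big(\sum_B\Delta_B\Big)^{k-2\ell+1}.
\]
Taking $\ell\sim k/(2\ln k)$, using the law of large numbers, and letting $n\to\infty$ proves (a). From now on we assume (R).

\section{Growth strings and small values}
\label{Tools}
\subsection{The growth string}
To spread to the right, the operator $\sigma^z_a$ has to pass through a sequence of terms $V_1,V_2,\dots$ of $H$, which we call links. In the XXZ chain these are the bonds. In the Ising chain they are $h^x_a\sigma^x_a$, $J_a\sigma^z_a\sigma^z_{a+1}$, $h^x_{a+1}\sigma^x_{a+1}$, and so on. The next bound is the usual Lieb--Robinson iteration \cite{LR}.

{\bf Lemma 2:} Let the couplings and $\tau$ be complex. Let $\beta$ bound the norm of the Hermitian part of $\tau\cL$, also after any links are deleted. Then deleting $V_q$ changes $\e^{\tau\cL}\sigma^z_a$ in $2$-norm by at most
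\begin{equation}
\e^\beta\,\frac{|\tau|^q}{q!}\prod_{i\le q}2\|V_i\| .
\label{LRbound}
\end{equation}

{\bf Proof:} Let $\delta_q(t)$ be the largest change at time $t\tau$, $0\le t\le1$, over all choices of previously deleted links. If $V_{q-1}$ is deleted, the evolved operator commutes with $V_q$. Duhamel's formula thus gives $\delta_q(t)\le2\|V_q\||\tau|\int_0^t\e^{(t-t')\beta}\delta_{q-1}(t')dt'$, with $\delta_0(t)=\e^{t\beta}$. Iteration gives the claim. \hfill$\square$

Let $B=[a,b]$ with $|B|\ge2$. The commutator $[\sigma^z_b,\cL_B^q\sigma^z_a]$ vanishes for $q<r|B|-1$. At the first nonvanishing order each link in $B$ is used once, in order, so that
\begin{equation}
\gamma[\sigma^z_b,\cL_B^{r|B|-1}\sigma^z_a]=\pi_B\,\Xi_B .
\label{Xi}
\end{equation}
Here $\pi_B$ is the product of the couplings of these links. The growth string $\Xi_B$ does not depend on the random couplings.

For the Ising chain, $\Xi_B=\bigotimes_{j\in B}(-4\sigma^x_j)$. For the XXZ chain, a new bond acts on the last letter of a string as
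\begin{equation}
\sigma^z\to4\sigma^-\sigma^+-4\sigma^+\sigma^-,\quad
\sigma^\pm\to\pm2(\gamma\sigma^\pm\sigma^z-\sigma^z\sigma^\pm).
\label{rules}
\end{equation}
Hence $\Xi_B$ is the sum of all concatenations of words $\sigma^\pm\sigma^z\cdots\sigma^z\sigma^\mp$ that fill $B$, with a nonzero factor for each word. In both models we have three properties.

(i) $c^{|B|}\le\|\Xi_B\|_2\le C^{|B|}$.

(ii) If $B$ is cut into intervals $B_i$ of at least two sites, the component of $\Xi_B$ that is neutral on every $B_i$ is $\bigotimes_i\Xi_{B_i}$.

(iii) There is a neutral eigenoperator $\chi$ of $\cL_B$ with frequency $\omega\ge0$ and $|(\chi|\Xi_B)|\ge\e^{-C|B|}$.

Property (iii) holds because $\Xi_B$ is Hermitian or anti-Hermitian. At least half of its weight thus has $\omega\ge0$, and the operator space has dimension $4^{|B|}$.

For a neutral eigenoperator $\chi$ we define
\begin{equation}
g(z)=\gamma\,(\chi|[\sigma^z_b,(z-\cL_B)^{-1}\sigma^z_a]),\quad\tilde g(z)=z^{r|B|}g(z).
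\label{gdef}
\end{equation}
Deleting the last link of $B$ makes $\e^{\tau\cL_B}\sigma^z_a$ commute with $\sigma^z_b$. We take the Laplace transform of Eq.~\eqref{LRbound} along the ray $z\tau>0$. It shows that $\tilde g$ is analytic for $|z|\ge C|B|$, including $z=\infty$, and that in this region
\begin{equation}
|\tilde g(z)|\le C^{|B|},\qquad\tilde g(\infty)=\pi_B(\chi|\Xi_B).
\label{gbound}
\end{equation}

{\bf Lemma 3:} Fix nonzero $J_j$ and $h^x_j$. For almost every $h^z\in\mathbb R^B$, there is a neutral eigenoperator $\chi$ with frequency $\Delta_B$ and $(\chi|\Xi_B)\ne0$.

{\bf Proof:} In the XXZ case we fix a sector with $N$ up spins, $0<N<|B|$. Conjugating with suitable $\sigma^z_j$ makes all off-diagonal elements of $H_B$ nonnegative, or all nonpositive, and the matrix is irreducible. By the Perron--Frobenius theorem, the highest and lowest states $|\pm\rangle$ are nondegenerate for every $h^z$. Therefore $|\langle+|\Xi_B|-\rangle|^2$ is real analytic on $\mathbb R^B$. It suffices to show that it is not identically zero.

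For the Ising chain, let all $h^z_j=t\to\infty$. The states become fully polarized, and $\Xi_B$ connects them. For the XXZ chain, let $N'=\min(N,|B|-N)$ and consider the string $(\sigma^+\sigma^-)^{N'-1}\sigma^+\sigma^z\cdots\sigma^z\sigma^-$. Put the fields $t$, $-t$, $0$ on its letters $\sigma^+$, $\sigma^-$, $\sigma^z$. As $t\to\infty$, the states $|\pm\rangle$ converge to two spin configurations, and this is the only string of $\Xi_B$ that connects them. \hfill$\square$

\subsection{Small values of analytic functions}
We use P\'olya's theorem \cite{Lubinsky}: for a monic complex polynomial $Q$ of degree $\nu$, the real points with $|Q|\le t^\nu$ have measure at most $4t$. It gives the following Cartan-type estimate, in which the constant matters.

{\bf Lemma 4:} There is $\varrho_0>0$ with the following property. Let $0<t\le\varrho\le\varrho_0$. Let $g$ be analytic in the unit disc with $|g|\le1$, and let $|g(\zeta_0)|\ge\e^{-D}$ for some $|\zeta_0|\le\varrho$. Then
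\begin{equation}
-\ln|g(\zeta)|\le1.01\,D\,\frac{\ln t}{\ln\varrho}
\end{equation}
for all $\zeta\in[-\varrho,\varrho]$ outside a set of measure $4t$.

{\bf Proof:} Let $K=10^3$ and write $g=g_1g_2$, where $g_1$ is the Blaschke product of the $\nu$ zeros in $|\zeta|\le K\varrho$. Then $|g_2|\le1$. Put $D_i=-\ln|g_i(\zeta_0)|$, so that $D_1+D_2\le D$. Each factor of $g_1$ is at most $(K+1)\varrho$ at $\zeta_0$, which gives $\nu\le D_1/|\ln((K+1)\varrho)|$. By P\'olya's theorem, $|g_1|\ge(t/2)^\nu$ outside a set of measure $4t$. By Harnack's inequality, $-\ln|g_2(\zeta)|\le(\frac{K+1}{K-1})^2D_2$ for $|\zeta|\le\varrho$. Adding the two bounds proves the claim for small $\varrho_0$. \hfill$\square$

By (R) we can choose $p\in(0,1)$ and a probability density $\psi$ such that the law of $J_j$ dominates $p\psi$. We take $\sqrt\psi$ continuously differentiable, with compact support away from zero.

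{\bf Lemma 5:} Let $J\in\mathbb R^m$ have independent entries with density $\psi$, and let $R\ge C$. Let $F$ be analytic for $\max_i|J_i|\le R$, with $|F|\le1$ and $|F(0)|\ge\e^{-D}$. Then, with probability at least $1-Cm^{-1/20}$,
\begin{equation}
-\ln|F(J)|\le1.02\,D\left(1+0.6\,\frac{\ln m}{\ln R}\right).
\label{random}
\end{equation}

{\bf Proof:} Let $\mathcal B$ be the set on which Eq.~\eqref{random} fails. For fixed $J$, apply Lemma 4 to $g(\zeta)=F((1-\zeta/\varrho)J)$ with $\zeta_0=\varrho=C/R$ and $t=\varrho m^{-0.6}$. The values $\xi\in[0,m^{-0.55}]$ with $(1-\xi)J\in\mathcal B$ then have measure at most $4m^{-0.6}$. By Fubini's theorem, there is one such $\xi$ for which $(1-\xi)J\in\mathcal B$ has probability at most $4m^{-1/20}$.

The Hellinger distance between the laws of $J_i$ and $(1-\xi)J_i$ is at most $C\xi$. Squared Hellinger distances are subadditive for product measures. The laws of $J$ and $(1-\xi)J$ therefore differ in total variation by at most $C\xi\sqrt m\le Cm^{-1/20}$. \hfill$\square$

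We will apply these lemmas to Gaussian filters
\begin{equation}
f(x)=\e^{-(x-x_0)^2/s^2}=\frac{s}{2\sqrt\pi}\int\e^{-s^2t^2/4+it(x-x_0)}dt .
\label{filter}
\end{equation}
If the anti-Hermitian part of $\cL$ has norm at most $\beta$, then $\|\e^{it\cL}\|\le\e^{\beta|t|}$. From $\beta|t|\le s^2t^2/8+2\beta^2/s^2$ we get, for integers $q\ge0$,
\begin{equation}
s\int\e^{-s^2t^2/4+\beta|t|}|t|^qdt\le C\e^{2\beta^2/s^2}(C\sqrt q/s)^q .
\label{gauss}
\end{equation}

\section{High frequencies in the growth string}
\label{Multi}
We generate the disorder by declaring each bond free with probability $p$, independently. Free bonds are drawn from $\psi$, and the others from the remaining part of the law. The free bonds divide the chain into cells. The cells to the right of the one containing the origin are i.i.d.\ with geometric lengths.

An $n$-block is a run of $n$ consecutive cells, with all couplings inside it. It has at most $Cn$ sites except with probability $\e^{-cn}$. The free bonds between disjoint blocks are independent of these blocks. We call an $n$-block $B$ $(w,\kappa)$-good if it has a neutral eigenoperator $\chi$ with frequency at least $wn$ and $|(\chi|\Xi_B)|\ge\e^{-\kappa n}$.

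{\bf Theorem 2:} For every small $\epsilon>0$ there is $\kappa_0$ such that, for all large $N$, an $N$-block is $(\Delta/p-\epsilon,\ \kappa_0(\ln N)^{0.85})$-good with probability at least $1-\epsilon$.

The cost $\kappa N$ is thus negligible compared with $N\ln N$.

{\bf Proof:} {\it Induction step.} Let $n=\lfloor\sqrt N\rfloor$, $0\le w\le\Delta/p$, and $n,\kappa\ge C$. Suppose that an $n$-block is $(w,\kappa)$-good with probability at least $1-\delta$. We claim that an $N$-block $B$ is $(w',\kappa')$-good with probability at least $1-\delta'$, where
\begin{equation}
w'=w-C\delta-Cn^{-1/20},\quad\kappa'=1.8\kappa,\quad\delta'=Cn^{-1/20}.
\label{step}
\end{equation}

Split $B$ into $m=\lfloor N/n\rfloor$ blocks. All are $n$-blocks except the last, which has between $n$ and $2n$ cells. Except with probability $Cn^{-1/2}$, each has at most $Cn$ sites, and by Chebyshev's inequality at most $(\delta+n^{-1/4})m$ of the $n$-blocks are not good. We condition on such blocks. In each good block we choose $\chi_i$ as in the definition, and in the others we use (iii). With the connecting bonds switched off, $\chi=\bigotimes_i\chi_i$ is an eigenoperator. By (ii), its frequency $\Omega$ and its overlap obey
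\[
\Omega\ge(w-C\delta-Cn^{-1/4})N,\quad|(\chi|\Xi_B)|\ge\e^{-(\kappa+C)N}.
\]

Let $J$ be the vector of the $m-1$ connecting bonds, and put $F(J)=(\chi|f(\cL_B)\Xi_B)$. We use the filter \eqref{filter} with $x_0=\Omega$ and $s^2=n^{3.9}/(2\kappa N)$. Then $F(0)=(\chi|\Xi_B)$.

For complex $|J_i|\le R=n^{0.9}$ we can take $\beta=Cn^{1.9}$, so that $\beta^2/s^2\le C\kappa Nn^{-0.1}$. Property (i) and Eq.~\eqref{gauss} with $q=0$ give $|F|\le\e^{0.02\kappa N}$. Lemma 5 applies to $\e^{-0.02\kappa N}F$ with $D=1.03\kappa N$. Since $1.02\cdot1.03\,(1+0.6/0.9)<1.76$, the actual bonds satisfy
\[
|F(J)|\ge\e^{-1.76\kappa N}
\]
except with probability $Cn^{-1/20}$.

Frequencies below $\Omega-n^{1.95}$ contribute at most $\e^{-2\kappa N}\|\Xi_B\|_2$ to $F(J)$, which is negligible. There are at most $4^{|B|}\le\e^{CN}$ other eigenoperators in a basis. One of them therefore has overlap at least $\e^{-1.8\kappa N}$ with $\Xi_B$. This proves Eq.~\eqref{step}.

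{\it Initial scales.} For $n$-blocks, $\Delta_B/n\to\Delta/p$ in probability. Given $\epsilon'>0$, choose $n_0$ so large that for all $n\ge n_0$ we have $\Delta_B\ge(\Delta/p-\epsilon')n$ with probability at least $1-\epsilon'$. By Lemma 3, the overlap at frequency $\Delta_B$ is almost surely nonzero. Hence there is a finite $\kappa_0\ge C$ such that, for all $n_0\le n<n_0^2$, an $n$-block is $(\Delta/p-\epsilon',\kappa_0)$-good with probability at least $1-2\epsilon'$.

{\it Iteration.} Any large $N$ is brought into this range by $j\le\log_2\ln N$ applications of $N\mapsto\lfloor\sqrt N\rfloor$. The scales grow at least like $n_0^{2^i}$, so the total loss in $w$ is at most $C\epsilon'+Cn_0^{-1/20}$. This is less than $\epsilon-\epsilon'$ for small $\epsilon'$ and large $n_0$. Finally, $1.8^j\le(\ln N)^{0.85}$. \hfill$\square$

\section{Lower bound for the total norm}
\label{Lower}
We now transfer Theorem 2 from the growth string to $A$ itself. The amplitude for growing through a sequence of blocks is a rational function of the frequency. Two auxiliary pieces at the right end make it tractable. The first separates the highest pole from all others. The second moves this pole away from the zeros.

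\subsection{Seeds and tuners}
We call an $n$-block $S=[a,b]$ a seed if $|S|\le Cn$ and it has a neutral eigenoperator $\chi_S$ with frequency $\lambda\ge cn$ and $|(\chi_S|\sigma^z_a)|\ge\e^{-Cn\ln n}$.

{\bf Lemma 6:} For large $n$, an $n$-block is a seed with probability at least $1/4$.

{\bf Proof:} With probability at least $1/2$, the block has $|S|\le Cn$ and $|\pi_S|\ge\e^{-Cn}$, and it is good in the sense of Theorem 2 for some fixed $w>0$. Choose an eigenbasis of $H_S$, with definite magnetization in the XXZ case. Then $|\langle\alpha|\pi_S\Xi_S|\alpha'\rangle|\ge\e^{-Cn\ln n}$ for two eigenstates with $E_\alpha-E_{\alpha'}\ge wn$.

We insert the eigenbasis into Eq.~\eqref{Xi} and use $\|\cL_S\|\le Cn$. This gives a state $\alpha''$ with
\[
|\langle\alpha|\sigma^z_b|\alpha''\rangle\langle\alpha''|\sigma^z_a|\alpha'\rangle|\ge\e^{-Cn\ln n},
\]
or the same with $a$ and $b$ exchanged. Both factors are at most one, and one of them has frequency at least $wn/2$. Thus $\sigma^z_a$ or $\sigma^z_b$ has the required overlap. The law of the block is invariant under reflection, so both possibilities have the same probability. \hfill$\square$

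Next, consider a cell $B$ of two sites. By the proof of Lemma 3, $\Delta_B$ is a nonconstant real analytic function of the two fields $h^z$. Its law therefore has a density. Moreover, its eigenoperator $\chi$ satisfies $\pi_B(\chi|\Xi_B)\ne0$ almost surely. We can thus fix an event of positive probability on which $|\pi_B(\chi|\Xi_B)|\ge c$ and the conditional density of $\Delta_B$ is bounded. A cell in this event is called a tuner.

\subsection{Proof of Theorem 1(a)}
Fix a small $\epsilon>0$ and work in the chain $[-k,k]$. Set
\[
N=\Big\lfloor\frac{pk}{r\ln k}\Big\rfloor,\quad n=\lfloor\sqrt N\rfloor,\quad n'=\Big\lfloor\frac N{\ln^2N}\Big\rfloor .
\]
Error terms may now depend on $\epsilon$.

{\it Step 1: Blocks.} Let $m$ be an integer with $N\le mn=(1+o(1))N$. Let $B_1$ consist of the cell containing the origin and the next $n$ cells. Let $B_2,\dots,B_{m-1}$ be the following $n$-blocks, $B_m$ the next cell, and $S$ the next $n'$-block. We call $m$ admissible if $B_m$ is a tuner and $S$ is a seed, and we condition on this event.

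Write $B_i=[a_i,b_i]$ for $i\ge2$. For $B_1$ we put $a_1=0$ and use the growth string and the product $\pi$ of the interval $[0,b_1]$. Property (iii) and Eq.~\eqref{gbound} carry over, with $\tilde g=z^{r(b_1+1)}g$. Let $\ell=b_m+1$. By Theorem 2, Chebyshev's inequality, and the bound on block lengths, the following holds except with probability $O(N^{-1/2})$:
\begin{itemize}
\item Each $B_i$ has at most $Cn$ sites, and $N/2\le\ell\le(1+\epsilon)N/p$.
\item $\sum_i\big|\ln|\pi_{B_i}|\big|\le CN$.
\item At least $(1-2\epsilon)m$ of the blocks are good.
\end{itemize}
We choose eigenoperators $\chi_i$ from Theorem 2 in the good blocks, from (iii) in the other blocks, and with frequency $\Delta_{B_m}$ in the tuner. Their frequencies $\omega_i$ are nonnegative, and
\begin{equation}
\Omega=\sum_{i\le m}\omega_i\ge(1-C\epsilon)\Lambda_k .
\label{Omega}
\end{equation}
The frequency of the seed obeys $cn'\le\lambda\le Cn'$.

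{\it Step 2: Factorization.} Let $J$ be the vector of the $m+2$ free bonds adjacent to these blocks. The $m$ bonds that follow $B_1,\dots,B_m$ are called inner. Put $\chi=\chi_1\otimes\cdots\otimes\chi_m\otimes\chi_S$ and
\[
F(J)=(\chi|f(\cL)A),\qquad\tilde F(J)=F(J)\Big/\prod_{\rm inner}J_i ,
\]
with the filter parameters $x_0=\Omega+\lambda$ and $s=\sqrt N/\ln^3N$. The operator $\chi_S$ is traceless, so $F$ vanishes whenever an inner bond does. Hence $\tilde F$ is entire.

To compute $\tilde F(0)$, we expand $(\chi|(z-\cL)^{-1}A)$ to first order in each inner bond and to zeroth order in the two outer bonds. The inner bonds must act from left to right. In the XXZ case only their $\sigma^z\sigma^z$ parts contribute, because each $\chi_i$ is neutral. After the $i$th bond has acted, the projection on $\chi_i$ replaces $\cL_{B_i}$ by $\omega_i$. With $g_i$ as in Eq.~\eqref{gdef}, the coefficient is
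\begin{equation}
G(z)=\frac{(\chi_S|\sigma^z_\ell)}{z-x_0}\prod_{i=1}^mg_i(z-\omega_1-\cdots-\omega_{i-1}),
\end{equation}
and $\tilde F(0)=\frac1{2\pi i}\oint f(z)G(z)\,dz$.

All poles of $G$ other than $x_0$ lie in $[-Cn,\Omega+Cn]$. We enclose them by the rectangle with corners $-\lambda/4\pm i\lambda/4$ and $\Omega+\lambda/4\pm i\lambda/4$. On it $|G|\le1$ and $|f|\le\e^{-\lambda^2/2s^2}\le\e^{-cN\ln^2N}$. Therefore
\begin{equation}
\tilde F(0)=(\chi_S|\sigma^z_\ell)\prod_{i=1}^mg_i(z_i)+O(\e^{-cN\ln^2N}),
\label{residue}
\end{equation}
where $z_i=\lambda+\omega_i+\cdots+\omega_m$ lies in $[cn',CN]$.

{\it Step 3: The residue.} For the tuner, Eq.~\eqref{gbound} gives $|\tilde g_m(z_m)|\ge c$ when $N$ is large. For $i<m$ we apply Lemma 4 to $\e^{-Cn}\tilde g_i$ in the variable $\zeta=Cn/z$, with $\zeta_0=0$, $\varrho=N^{-1/3}$, and $t=N^{-5}$. We can take
\[
D_i=\big(\kappa_0(\ln N)^{0.85}+C\big)n+\big|\ln|\pi_{B_i}|\big| ,
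\]
and $\sum_iD_i=o(N\ln N)$. We obtain $|\tilde g_i(z)|\ge\e^{-16D_i}$ for all $z\in[cn',CN]$ outside a set of measure $CN^{-3}$.

The frequency $\omega_m$ enters every $z_i$ additively. It is independent of the other blocks and has a bounded density. So all $z_i$ avoid their exceptional sets, except with probability $CN^{-2}$. The overlap of the seed is at least $\e^{-CN}$, and $z_i\le CN$. Equation \eqref{residue} then gives
\begin{equation}
|\tilde F(0)|\ge N^{-r\ell}\e^{-o(N\ln N)}.
\label{F0}
\end{equation}

{\it Step 4: Restoring the bonds.} Let $|J_i|\le R=N^{1/4}$ be complex. The anti-Hermitian part of $\cL$ has norm at most $\beta=CN^{3/4}$. The last inner bond is link number $r\ell$, and deleting it makes the overlap with $\chi$ vanish. By Lemma 2,
\[
|(\chi|\e^{it\cL}A)|\le C^\ell\e^{\beta|t|}\frac{|t|^{r\ell}}{(r\ell)!}\prod_{\rm inner}|J_i| .
\]
Since $\beta^2/s^2=o(N)$ and $\sqrt{r\ell}/s\le C\ln^3N$, Eq.~\eqref{gauss} yields
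\begin{equation}
|\tilde F(J)|\le N^{-r\ell}\e^{CN\ln\ln N}.
\end{equation}
We divide $\tilde F$ by this bound and apply Lemma 5, conditionally on all other couplings. By Eq.~\eqref{F0} we have $D=o(N\ln N)$, and the factor multiplying $D$ in Eq.~\eqref{random} is less than $3$. The free bonds are bounded away from zero. Except with probability $O(N^{-1/40})$, their actual values thus satisfy
\[
\|f(\cL)A\|_2\ge|F(J)|\ge N^{-r\ell}\e^{-o(N\ln N)}.
\]

On frequencies below $\Omega$ the filter is at most $\e^{-cN\ln^2N}$. The same lower bound therefore holds for the part of $A$ with frequency at least $\Omega$. Using Eq.~\eqref{Omega} and $r\ell\ln N\le(1+\epsilon)k$, we conclude that
\begin{equation}
\|\cL^kA\|_2\ge\big[(1-C\epsilon)\Lambda_k\big]^k\e^{-(1+\epsilon)k-o(k)}.
\label{final}
\end{equation}

{\it Step 5: Almost sure convergence.} Choose $\lceil\ln N\rceil$ values of $m$, starting at $\lceil N/n\rceil$ and spaced by $\lceil n'/n\rceil+2$. All of them obey $mn=(1+o(1))N$. Their admissibility depends on disjoint sets of cells, and each is admissible with probability at least $c$. So none is admissible with probability at most $N^{-c}$.

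For each $m$, the event that $m$ is admissible while Eq.~\eqref{final} fails has probability $O(N^{-1/40})$. Hence Eq.~\eqref{final} fails with probability at most $k^{-c}$. By the Borel--Cantelli lemma it holds almost surely for all large $k$ of the form $\lceil(1+\epsilon)^i\rceil$. Monotonicity of $\|\cL^kA\|_2^{1/k}$ extends it to all large $k$, at the price of a larger $C$. Letting $\epsilon\to0$ along a sequence completes the proof of Theorem 1. \hfill$\square$

\section{Uniform exchange}
\label{Uniform}
The proof above needs some disorder in the bonds. Without it, we can still establish the order of growth on average, for the model studied in Ref.~\cite{WGS}.

{\bf Theorem 3:} Consider the XXZ chain with $J_j=J\ne0$ and $\gamma\ne0$. Let the fields be bounded and i.i.d., with a density that is bounded below on some interval. Then, for all even $\ell\le k$,
\begin{equation}
\E\,\|(\cL^kA)_\ell\|_2^2\ge c^k\,\ell^{2(k-\ell)} .
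\end{equation}
For $\ell\sim k/\ln k$ and large $k$, this is at least $(ck/\ln k)^{2k}$.

{\bf Proof:} Let $Q$ be the coefficient of the normalized string $\sigma^+_0\sigma^-_1\cdots\sigma^+_{\ell-2}\sigma^-_{\ell-1}$ in $\cL^kA$. At least $\ell-1$ bond steps are needed, so $Q$ is a polynomial of degree at most $K=k-\ell+1$ in the fields.

In its part of degree $K$ each bond is used once, and Eq.~\eqref{rules} fixes all intermediate strings. The fields act diagonally on these strings. The eigenvalues are partial sums of the variables $x_j=2(-1)^jh^z_j$. Up to a common factor of modulus at least $c^\ell$, this part of $Q$ therefore has nonnegative coefficients in $x$, and they dominate those of $(x_0+\cdots+x_{\ell-1})^K$. Some monomial $\prod_jx_j^{\alpha_j}$ of degree $K$ thus has a coefficient of modulus at least $c^\ell\ell^K2^{-k}$.

Let $Q_\alpha$ be the monic orthogonal polynomials of the field distribution. Comparison with Legendre polynomials gives $\E Q_\alpha^2\ge c^{\alpha+1}$. The product $\prod_jQ_{\alpha_j}(h^z_j)$ is orthogonal to every other monomial of degree at most $K$. Bessel's inequality now gives the claim. \hfill$\square$

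\section{Conclusions}
\label{Concl}
We have shown that almost factorial operator growth in disordered chains does not depend on the absence of a sign problem. For Ising chains with arbitrary signs and for XXZ chains with bond disorder, the growth almost surely reaches the exact limit set by the bandwidth per site. Dynamical locality in the sense of Ref.~\cite{Sirker} fails in all these models.

The length profile has two regimes. Above half the typical length, the weight comes from paths that grow to their final length and stay there. Below it, the dominant paths grow to $k/(2r\ln k)$ and then shrink. This change makes $I''$ jump at $u=1/2$, and it quantifies the returning paths left open in Ref.~\cite{Sirker}.

The rate function is the same at every disorder strength. Our assumptions include i.i.d.\ versions of the strongly disordered Ising and XXZ chains for which MBL has been derived from limited level attraction \cite{Imbrie,Borgnia}. The leading length profile therefore cannot by itself distinguish a localized from an ergodic regime. We draw no conclusion about real-time spreading.

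Two questions remain open. For exactly uniform exchange we have obtained only the disorder-averaged order of growth, and not the almost sure law or its constant. Also, for $u<1/2$ we have shown that the profile is attained at orders $k'\sim k$, and not at every order.

\begin{thebibliography}{99}
\bibitem{Cao} X.~Cao, A statistical mechanism for operator growth, J.~Phys.~A {\bf 54}, 144001 (2021).
\bibitem{Sirker} J.~Sirker, Length-resolved operator growth and path-entropy obstructions to many-body localization, arXiv:2606.07774.
\bibitem{Araki} H.~Araki, Gibbs states of a one dimensional quantum lattice, Commun.\ Math.\ Phys.\ {\bf 14}, 120 (1969).
\bibitem{Bouch} G.~Bouch, Complex-time singularity and locality estimates for quantum lattice systems, J.~Math.\ Phys.\ {\bf 56}, 123303 (2015).
\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi, and E.~Altman, A universal operator growth hypothesis, Phys.\ Rev.\ X {\bf 9}, 041017 (2019).
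\bibitem{AD} A.~Avdoshkin and A.~Dymarsky, Euclidean operator growth and quantum chaos, Phys.\ Rev.\ Res.\ {\bf 2}, 043234 (2020).
\bibitem{WGS} A.~Weisse, R.~Gerstner, and J.~Sirker, Operator growth in disordered spin chains: Indications for the absence of many-body localization, Phys.\ Rev.\ Res.\ {\bf 7}, 033018 (2025).
\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, Commun.\ Math.\ Phys.\ {\bf 88}, 151 (1983).
\bibitem{Bourgain} J.~Bourgain, An approach to Wegner's estimate using subharmonicity, J.~Stat.\ Phys.\ {\bf 134}, 969 (2009).
\bibitem{McDiarmid} C.~McDiarmid, On the method of bounded differences, in {\it Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, The finite group velocity of quantum spin systems, Commun.\ Math.\ Phys.\ {\bf 28}, 251 (1972).
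\bibitem{Lubinsky} D.~S.~Lubinsky, Small values of polynomials: Cartan, P\'olya and others, J.~Inequal.\ Appl.\ {\bf 1}, 199 (1997).
\bibitem{Imbrie} J.~Z.~Imbrie, On many-body localization for quantum spin chains, J.~Stat.\ Phys.\ {\bf 163}, 998 (2016).
\bibitem{Borgnia} D.~S.~Borgnia, M.~Faust, A.~V.~Gorshkov, J.~K.~Jiang, W.~Liu, J.~E.~Moore, P.~Sala, L.~Shou, and M.~Sonner, Many-body localization in one-dimensional spin chains, arXiv:2612.43760.
\end{thebibliography}

\end{document}
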